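\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{recollection}[thm]{Recollection}
\newtheorem{obsv}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ssupp}{SS}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
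\newcommand{\Hc}{\mathcal{H}}
\newcommand{\reg}{\mathrm{reg}}

\title{Testing proper kernels on finitely many fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a connected smooth manifold and let $\Lambda\subseteq T^*X$ be a closed conic isotropic whose link is subanalytic in smooth local charts. For instance, the link may be any closed smooth Legendrian submanifold. Suppose that the smooth Legendrian locus of the link has $m$ components. We construct a set $T\subseteq X$ of at most $m+1$ points with the following property. For every smooth manifold $Y$, every closed conic set $\Sigma\subseteq T^*Y$ and every kernel $K\in\Sh_{-\Lambda\times\Sigma}(X\times Y)$, convolution with $K$ preserves compact objects exactly when the fibers of $K$ over $T$ are compact in $\Sh_\Sigma(Y)$. The bound $m+1$ is optimal.
This strengthens a theorem of Hu, which tests all fibers and requires both $\Lambda$ and $\Sigma$ to be subanalytic isotropics over real analytic manifolds. Testing all fibers gives the wrong answer already for a smooth Legendrian knot. For an arbitrary closed conic $\Lambda$, we give a local criterion for strong cocontinuity of convolution and characterize the sets of fibers that detect it.
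\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Let $X$ and $Y$ be smooth manifolds, with closed conic subsets $\Lambda\subseteq T^*X$ and $\Sigma\subseteq T^*Y$. A sheaf $K$ on $X\times Y$ acts on sheaves by the convolution $F\ast K=\pi_{2,!}(\pi_1^*F\otimes K)$, and this construction is an equivalence
\[
\Sh_{-\Lambda\times\Sigma}(X\times Y)\simeq\Fun^L(\Sh_\Lambda(X),\Sh_\Sigma(Y)).
\]
Kuo--Li \cite{KL} proved this for subanalytic isotropics, and Zhang \cite{Zh} proved it in general.

For a subanalytic isotropic $\Lambda$, the compact objects of $\Sh_\Lambda(X)$ are Nadler's wrapped sheaves \cite{Nad,Kuo}, which model partially wrapped Fukaya categories \cite{GPS}. Functors between these small categories come from the kernels whose convolution preserves compact objects. Hu identified these kernels in terms of their fibers $K_x=K|_{\{x\}\times Y}$.

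\begin{recollection}[{\cite[Theorem 1.5]{Hu}}]\label{hu}
Assume that $X$ and $Y$ are real analytic and that $\Lambda$ and $\Sigma$ are subanalytic and isotropic. Then $(-)\ast K$ preserves compact objects exactly when all the fibers $K_x$ are compact in $\Sh_\Sigma(Y)$.
\end{recollection}

Ganatra--Kuo--Li--Wu \cite{GKLW} give a second proof of this theorem. Their main results concern a different problem, which we do not treat: they give geometric conditions under which the wrapping of a constructible sheaf or microsheaf is such a kernel. Both papers work in the subanalytic setting.

Hu's proof rests on a triangulation of $X$ whose conormals contain $\Lambda$. It uses one fiber for each simplex, so the number of tests grows with the complexity of the front of $\Lambda$. Moreover, a smooth contact isotopy can destroy the existence of such a triangulation. This leaves two problems.

\begin{question}
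Do the fibers of a kernel detect the preservation of compact objects in the smooth category? If so, how many fibers are needed?
\end{question}

\subsection{Main results and overview}

Let $X$ be connected of dimension $n\geq1$. Write $\Lambda_\infty\subseteq S^*X$ for the link of $\Lambda$. Its image in $X$ is the \emph{front}.

\begin{defn}\label{def-class}
A closed subset $A$ of a smooth manifold is \emph{smoothly subanalytic} if each point of $A$ has a smooth chart in which $A$ is subanalytic. No compatibility between these charts is required.

We call $\Lambda$ a \emph{smoothly subanalytic isotropic} if $\Lambda_\infty$ is smoothly subanalytic in $S^*X$ and every smooth curve in $\Lambda_\infty$ is tangent to the contact distribution. In this case $\Lambda_\infty^\reg$ denotes the locus where $\Lambda_\infty$ is a smooth submanifold of dimension $n-1$, and $m(\Lambda)$ is its number of connected components.
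\end{defn}

The charts need not respect the projection to $X$. The class contains all subanalytic isotropics and all $\Lambda$ whose link is a smooth Legendrian. Both the class and the number $m(\Lambda)$ are invariant under smooth contactomorphisms. The number $m(\Lambda)$ is at most countable, and it is finite if $\Lambda_\infty$ is compact.

Call $x\in X$ \emph{tame} if, in some chart, all sufficiently small spheres centered at $x$ have no nonzero conormal vector in $\Lambda$. Every point outside the front is tame.

\begin{thm}[Theorem \ref{main}]\label{intro-main}
Let $\Lambda$ be a smoothly subanalytic isotropic. There is a set $T\subseteq X$ of at most $m(\Lambda)+1$ points such that, for every smooth manifold $Y$, every closed conic $\Sigma\subseteq T^*Y$ and every $K\in\Sh_{-\Lambda\times\Sigma}(X\times Y)$, the following are equivalent.
\begin{enumerate}[(1)]
\item The functor $(-)\ast K\colon\Sh_\Lambda(X)\to\Sh_\Sigma(Y)$ preserves compact objects.
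\item The fiber $K_x$ is compact in $\Sh_\Sigma(Y)$ for every $x\in T$.
\item The fiber $K_x$ is compact in $\Sh_\Sigma(Y)$ for every tame $x\in X$.
\end{enumerate}
\end{thm}

In the setting of Recollection \ref{hu} every point is tame, so the theorem contains Hu's (Corollary \ref{cor-hu}). For a connected smooth Legendrian it says that two fibers suffice, however complicated the front is. We also deduce a smooth version of Hu's sufficient condition by perfect stalks and compact supports (Corollary \ref{cor-perfect}).

\begin{rem}
The theorem is sharp in three respects.
\begin{enumerate}[(a)]
\item The bound $m(\Lambda)+1$ is attained for every finite value of $m(\Lambda)$ (Example \ref{ex-optimal}).
\item The word ``tame'' cannot be omitted from (3), even if $\Lambda_\infty$ is a smooth Legendrian knot (Example \ref{ex-knot}).
\item A smooth Whitney stratification of $\Lambda_\infty$ by isotropics is not enough. For a certain union of two smooth Legendrian knots meeting at one point, there is a kernel all of whose fibers are compact but which fails (1) (Example \ref{ex-two}).
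\end{enumerate}
\end{rem}

Outside this class one has to replace points by neighborhoods. For a compact set $D\subseteq X$, put $K_D=\pi_{2,!}(K|_{D\times Y})$. Since $\Sh_\Lambda(X)$ may have no nonzero compact objects, the appropriate condition on a functor is \emph{strong cocontinuity}, meaning that its right adjoint preserves colimits.

\begin{thm}[Theorems \ref{general} and \ref{thin}, Proposition \ref{test}]\label{intro-general}
Let $\Lambda$ and $\Sigma$ be arbitrary closed conic sets.
\begin{enumerate}[(1)]
\item Convolution with $K$ is strongly cocontinuous if and only if every point of $X$ has arbitrarily small compact neighborhoods $D'\subseteq D$ for which $K_D\to K_{D'}$ is a compact morphism.
\item Suppose that $\Lambda_\infty$ has $n$-dimensional Hausdorff measure zero. Then $\Sh_\Lambda(X)$ is compactly generated. Convolution preserves compact objects if and only if every point has arbitrarily small compact neighborhoods $D$ with $K_D$ compact.
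\item Compactness of the fibers over $T\subseteq X$ characterizes strong cocontinuity, for all $Y$, $\Sigma$ and $K$, if and only if the costalks at the points of $T$ preserve sums and are jointly conservative on $\Sh_\Lambda(X)$.
\end{enumerate}
\end{thm}

To construct the set $T$ of Theorem \ref{intro-main}, we start with one point outside the front. Given a set of tame points, we consider all sheaves whose costalks vanish there. If some such sheaf is nonzero, we find one more tame point that removes a whole component of $\Lambda_\infty^\reg$ from all their microsupports. The difficult case is that of sheaves supported inside the front, where tame points are not obviously available. Section \ref{sec-geometry} produces them by combining resolution of singularities in charts of $S^*X$ with Sard's theorem on $X$.

\begin{rem}
In the subanalytic case, Ganatra--Pardon--Shende \cite[\S4.4]{GPS}, following Nadler \cite{Nad}, generate $\Sh_\Lambda(X)$ by corepresentatives of stalks and microstalks. This suggests the count $m(\Lambda)+1$. Our point is that the count is achieved by ordinary fibers, and without a stratification of $X$. The use of non-characteristic balls to produce compact objects also appears in \cite{GPS}.

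Theorem \ref{intro-general}(1) is largely formal. It is a local and microsupported form of the description of strongly cocontinuous functors out of $\Sh(X)$ by cosheaves with compact transition maps; see \cite[\S8]{MN} and, for background, \cite{Ef}.
\end{rem}

\subsection{Notations and conventions}

Manifolds are $C^\infty$, Hausdorff and second countable, and submanifolds are embedded. Throughout, $X$ is connected of dimension $n\geq1$. A disconnected manifold can be treated one component at a time. We write $\pi$ for the projections of $T^*X$ and $S^*X$ to $X$, and $\Hc^k$ for $k$-dimensional Hausdorff measure.

Sheaves take values in spectra. On a manifold, a sheaf whose stalks vanish is zero. We write $1_Z$ for the constant sheaf with value the sphere spectrum $\mathbb S$ on a locally closed set $Z$, extended by zero.

\begin{notation}
For a compact set $D\subseteq X$, put $\Gamma_D(F)=\map(1_D,F)$, where $\map$ is the mapping spectrum. Thus $\Gamma_x(F)$ is the costalk at $x$. For $U$ open, $\Gamma_c(U;F)$ is the colimit of $\Gamma_D(F)$ over the compact sets $D\subseteq U$. It preserves colimits in $F$.
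\end{notation}

\section{Preliminaries}

\subsection{Microsupport and kernels}

We use the following results of Kashiwara--Schapira. For microlocal sheaf theory with spectral coefficients, see \cite{RS,JT} and \cite[\S3]{Zh}.

\begin{recollection}[{\cite[\S\S5.1, 5.3, 5.4 and 6.5]{KS}}]
The microsupport $\ssupp(F)$ is closed and conic, meets the zero section in $\supp F$, and satisfies the triangle inequality. It has the following further properties.
\begin{enumerate}[label=(S\arabic*)]
\item Let $\varphi$ be a smooth function with regular value $0$, and let $\varphi(x)=0$. If the sheaf of sections of $F$ supported in $\{\varphi\geq0\}$ has nonzero stalk at $x$, then $d\varphi_x\in\ssupp(F)$. For a spectrum $E$, the nonzero covectors in $\ssupp(1_{\{\varphi\geq0\}}\otimes E)$ are positive multiples of $d\varphi$ at points of $\{\varphi=0\}$.
\item If $f$ is smooth and proper on $\supp F$, then
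\[
\ssupp(f_*F)\subseteq\{(f(x),\eta)\mid(x,\eta\circ df_x)\in\ssupp(F)\}.
\]
Equality holds if $f$ is a closed embedding.
\item A sheaf is locally constant exactly when its microsupport lies in the zero section. Pullback identifies $\Sh(\RR^l)$ with the sheaves on $\RR^k\times\RR^l$ whose microsupport annihilates $\RR^k$.
\item $\ssupp(F\boxtimes G)\subseteq\ssupp(F)\times\ssupp(G)$.
\item (Involutivity.) If a smooth function on an open set $\Omega\subseteq T^*X$ vanishes on $\ssupp(F)\cap\Omega$, then its local Hamiltonian flow preserves $\ssupp(F)\cap\Omega$.
\end{enumerate}
\end{recollection}

\begin{recollection}[{\cite[\S\S1, 3 and 4]{Zh}}]\label{zhang}
Let $\Lambda$ and $\Sigma$ be closed conic sets. The subcategory $\Sh_\Lambda(X)\subseteq\Sh(X)$ is presentable and closed under limits and colimits. We denote the left adjoint of the inclusion by $\iota^*$. Convolution is an equivalence from $\Sh_{-\Lambda\times\Sigma}(X\times Y)$ to $\Fun^L(\Sh_\Lambda(X),\Sh_\Sigma(Y))$. For such a kernel $K$, the functor $(-)\ast K\colon\Sh(X)\to\Sh(Y)$ takes values in $\Sh_\Sigma(Y)$, and its right adjoint $R$ takes values in $\Sh_\Lambda(X)$.
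\end{recollection}

\begin{obsv}
By the last assertion, $F\ast K\to(\iota^*F)\ast K$ is an equivalence for every $F\in\Sh(X)$. For compact $D$ we therefore have, naturally in $D$,
\begin{equation}\label{eq-KD}
K_D\simeq(\iota^*1_D)\ast K,\qquad\map(K_D,G)\simeq\Gamma_D(RG).
\end{equation}
\end{obsv}

\subsection{Subanalytic sets and dimension}

\begin{recollection}[{\cite{BM,DM}}]\label{suban}
Let $A$ be a closed subanalytic subset of a real analytic manifold.
\begin{enumerate}[(1)]
\item The set $A$ has a locally finite Whitney stratification by connected subanalytic analytic submanifolds. A stratum that meets the closure of another stratum has smaller dimension than that stratum. Whitney's condition (a) says that if $p_i\in S'$ converge to $p\in S$ and $T_{p_i}S'\to\tau$, then $T_pS\subseteq\tau$.
\item The set $A$ is the image of a real analytic manifold under a proper analytic map \cite[Theorem 0.1]{BM}.
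\item Let $t$ be an analytic function on a manifold, not identically zero on any component. After pullback along a suitable proper surjective analytic map of manifolds, $t$ is locally a unit times a monomial in the coordinates \cite[\S4]{BM}.
\end{enumerate}
\end{recollection}

\begin{rem}\label{strata}
The condition on curves in Definition \ref{def-class} holds whenever $\Lambda_\infty$ has a locally finite stratification by isotropic submanifolds. Indeed, a curve stays locally in one stratum on a dense open set of parameters.

Conversely, let $\Lambda$ be a smoothly subanalytic isotropic, and stratify $\Lambda_\infty$ in a chart. The strata are isotropic, so they have dimension at most $n-1$. Those of dimension $n-1$ are open in $\Lambda_\infty$ and lie in $\Lambda_\infty^\reg$. If $\Lambda_\infty$ is compact, it is covered by finitely many strata from finitely many charts. Each component of $\Lambda^\reg_\infty$ contains one of these strata of dimension $n-1$, so $m(\Lambda)$ is finite.
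\end{rem}

\begin{recollection}[{\cite[Chapters III, IV and VII]{HW}}]\label{dimension}
A subset of $X$ has topological dimension at most $n-2$ if it is $\Hc^{n-1}$-null, or if it is a nowhere dense subset of a hypersurface. A countable union of $\sigma$-compact sets of dimension at most $n-2$ has dimension at most $n-2$, as do its subsets. The complement in $X$ of a set of dimension at most $n-2$ is connected.
\end{recollection}

\section{Compactness and strong cocontinuity}

In this section $\Lambda$ and $\Sigma$ are arbitrary closed conic sets, and $K\in\Sh_{-\Lambda\times\Sigma}(X\times Y)$. Convolution is regarded as a functor $\Sh_\Lambda(X)\to\Sh_\Sigma(Y)$.

\begin{defn}
A morphism $A\to B$ in a presentable stable $\infty$-category is \emph{compact} if its composite with any map $B\to\bigoplus_iG_i$ factors through a finite subsum.
\end{defn}

An object is compact exactly when its identity is \cite[Proposition 1.4.4.1]{HA}. Strongly cocontinuous functors preserve compact objects. Conversely, a cocontinuous functor that sends a set of compact generators to compact objects is strongly cocontinuous.

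\begin{lem}\label{vanishing}
Let $E\in\Sh(X)$. Suppose that each open neighborhood $U$ of each point contains an open neighborhood $V$ of that point such that $\Gamma_c(V;E)\to\Gamma_c(U;E)$ is zero on homotopy groups. Then $E=0$.
\end{lem}

\begin{proof}
Let $I$ be the Brown--Comenetz spectrum, so that $\pi_k\map(A,I)=\operatorname{Hom}(\pi_{-k}A,\mathbb Q/\mathbb Z)$. Verdier duality \cite[Theorem 5.5.5.1]{HA} says that $E\mapsto\Gamma_c(-;E)$ is an equivalence from sheaves to cosheaves. Hence $U\mapsto\map(\Gamma_c(U;E),I)$ is a sheaf. Its stalks vanish by hypothesis, so it is zero. It follows that $\Gamma_c(U;E)=0$ for all $U$, and thus $E=0$.
\end{proof}

\begin{thm}\label{general}
The following are equivalent.
\begin{enumerate}[(1)]
\item Convolution with $K$ is strongly cocontinuous.
\item The restriction $K_D\to K_{D'}$ is compact in $\Sh_\Sigma(Y)$ whenever $D$ and $D'$ are compact and $D'\subseteq\operatorname{int}D$.
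\item Every neighborhood of every $x\in X$ contains compact neighborhoods $D'\subseteq D$ of $x$ such that $K_D\to K_{D'}$ is compact in $\Sh_\Sigma(Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
For a family $(G_i)$ in $\Sh_\Sigma(Y)$, put
\begin{align*}
E&=\cofib\Big(\bigoplus RG_i\to R\bigoplus G_i\Big),\\
Q(D)&=\cofib\Big(\bigoplus\map(K_D,G_i)\to\map\big(K_D,\bigoplus G_i\big)\Big).
\end{align*}
Condition (1) says that $E=0$ for all families. The map defining $Q(D)$ is injective on homotopy groups, as one sees by projecting to the summands. Hence $K_D\to K_{D'}$ is compact exactly when $Q(D')\to Q(D)$ is zero on homotopy groups for all families.

Let $V\subseteq D\subseteq U$ with $V$ and $U$ open. Since $\Gamma_c$ preserves sums, \eqref{eq-KD} gives maps
\[
\Gamma_c(V;E)\to Q(D)\to\Gamma_c(U;E)
\]
compatible with inclusions. If (1) holds and $D'\subseteq\operatorname{int}D$, then $Q(D')\to Q(D)$ factors through $\Gamma_c(\operatorname{int}D;E)=0$. This proves (2), which clearly implies (3).

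Assume (3), and choose $D'\subseteq D\subseteq U$ accordingly. The map $\Gamma_c(\operatorname{int}D';E)\to\Gamma_c(U;E)$ factors through $Q(D')\to Q(D)$. Lemma \ref{vanishing} gives $E=0$.
\end{proof}

\begin{defn}
In a chart of $X$, let $D$ be the closed Euclidean ball with center $c$ and radius $r\geq0$. We call $D$ \emph{admissible} if there is $r'>r$ such that the concentric ball of radius $r'$ lies in the chart and
\[
(y,\pm(y-c))\notin\Lambda\qquad\text{whenever }r<|y-c|<r'.
\]
Thus a point $x$ is tame exactly when $\{x\}$ is admissible in some chart.
\end{defn}

\begin{lem}\label{ball}
If $D$ is admissible, then $\iota^*1_D$ is compact in $\Sh_\Lambda(X)$.
\end{lem}

\begin{proof}
Let $B$ be the open ball of radius $r'$, and let $D^+$ be a concentric closed ball of radius strictly between $r$ and $r'$. The function $\rho(y)=|y-c|^2$ is a proper map $B\to(-\infty,r'^2)$. For $F\in\Sh_\Lambda(X)$, the sheaf $\rho_*(F|_B)$ is locally constant on $(r^2,r'^2)$ by (S2) and (S3). So $\Gamma(B\setminus D;F)\to\Gamma(B\setminus D^+;F)$ is an equivalence. Therefore the composite
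\[
\Gamma_D(F)\to\Gamma_c(\operatorname{int}D^+;F)\to\Gamma_{D^+}(F)
\]
is an equivalence. On $\Sh_\Lambda(X)$, the functor $\Gamma_D=\map(\iota^*1_D,-)$ is thus a retract of a functor that preserves colimits.
\end{proof}

\begin{thm}\label{thin}
Suppose that $\Hc^n(\Lambda_\infty)=0$. Then every point has a neighborhood basis of admissible balls, and $\Sh_\Lambda(X)$ is compactly generated. Moreover, the following are equivalent.
\begin{enumerate}[(1)]
\item Convolution with $K$ preserves compact objects.
\item The object $K_D$ is compact for every admissible ball $D$.
\item Every point has a basis of compact neighborhoods $D$ with $K_D$ compact.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a chart and $r>0$. If the sphere with center $c$ and radius $r$ has a nonzero conormal vector in $\Lambda$, then $c=y\pm r\eta$ for some $(y,\eta)\in\Lambda$ with $|\eta|=1$. These centers form a Lebesgue null set, because $(y,\eta)\mapsto y\pm r\eta$ is locally Lipschitz. Since $\Lambda$ is closed, every other closed ball of radius $r$ in the chart is admissible. This gives the neighborhood bases.

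By Lemma \ref{vanishing}, a sheaf $F$ with $\Gamma_D(F)=0$ for all admissible $D$ is zero. So the compact objects of Lemma \ref{ball} generate $\Sh_\Lambda(X)$. Now (1) implies (2) by \eqref{eq-KD}, and (2) implies (3). Finally, (3) implies (1) by Theorem \ref{general} with $D'=D$.
\end{proof}

\begin{rem}
One cannot weaken the hypothesis to local finiteness of $\Hc^n$ on $\Lambda_\infty$. For $X=\RR^n$ and $\Lambda=\{\xi_2=\dots=\xi_n=0\}$, the link is an $n$-manifold. By (S3) we have $\Sh_\Lambda(X)\simeq\Sh(\RR)$. This category has no nonzero compact objects, by Harr's extension \cite{Harr} of a theorem of Neeman.
\end{rem}

\section{Test sets}

We continue to allow any closed conic $\Lambda$.

\begin{defn}
A subset $T\subseteq X$ is a \emph{test set} for $\Lambda$ if the following holds for all $Y$, all closed conic $\Sigma\subseteq T^*Y$ and all $K\in\Sh_{-\Lambda\times\Sigma}(X\times Y)$: convolution with $K$ is strongly cocontinuous if and only if $K_x$ is compact in $\Sh_\Sigma(Y)$ for every $x\in T$.
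\end{defn}

\begin{notation}
Put $P_x=\iota^*1_{\{x\}}$. It corepresents the costalk $\Gamma_x$ on $\Sh_\Lambda(X)$, and $P_x\ast K\simeq K_x$. Let $\Nc_T\subseteq\Sh_\Lambda(X)$ consist of the sheaves $F$ with $\Gamma_x(F)=0$ for all $x\in T$.
\end{notation}

\begin{prop}\label{test}
A subset $T$ is a test set if and only if $P_x$ is compact for every $x\in T$ and $\Nc_T=0$. In that case $\Sh_\Lambda(X)$ is compactly generated, so a convolution is strongly cocontinuous exactly when it preserves compact objects.
\end{prop}

\begin{proof}
The two conditions say that the $P_x$ with $x\in T$ are compact generators. Since $P_x\ast K\simeq K_x$, they imply that $T$ is a test set.

Conversely, let $T$ be a test set. By Recollection \ref{zhang} the identity of $\Sh_\Lambda(X)$ has a kernel. Its fibers are the $P_x$, which are therefore compact for $x\in T$. Hence $\Nc_T$ is closed under colimits, and the localization $L$ onto $\Nc_T$ is cocontinuous as an endofunctor of $\Sh_\Lambda(X)$.

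Let $K$ be the kernel of $\bigoplus_{\mathbb N}L$. Its fibers over $T$ vanish, so this functor is strongly cocontinuous. Take compact sets $D'\subseteq\operatorname{int}D$, and let $f\colon L\iota^*1_D\to L\iota^*1_{D'}$ be the natural map. By Theorem \ref{general}, $\bigoplus_{\mathbb N}f$ is compact. In particular it factors through a finite subsum of its target, which forces $f=0$. Thus $\Gamma_{D'}(E)\to\Gamma_D(E)$ is zero for every $E\in\Nc_T$. Lemma \ref{vanishing} gives $E=0$.
\end{proof}

The next three examples show what can be expected of test sets for isotropics.

\begin{example}\label{ex-optimal}
Let $n\geq2$, and let $\Lambda$ be the union of the zero section and the cotangent fibers at distinct points $x_1,\dots,x_m$. Then $m(\Lambda)=m$. The skyscraper $1_{\{x_i\}}$ has nonzero costalk only at $x_i$, so a test set contains every $x_i$. Let $j$ be the inclusion of the complement of these points. The nonzero sheaf $j_*j^*1_X\in\Sh_\Lambda(X)$ has zero costalk at each $x_i$. So a test set has at least $m+1$ points.
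\end{example}

\begin{example}\label{ex-knot}
Let $X=\RR^2$ and $S^1=\RR/2\pi\mathbb Z$, and put $e(\theta)=(\cos\theta,\sin\theta)$. Define $h\colon S^1\to\RR$ by $h(0)=0$ and
\[
h(\theta)=\exp(-u)\sin u,\qquad u=\frac1{1-\cos\theta},\qquad\text{for }\theta\neq0.
\]
This function is smooth, flat at $0$, and analytic elsewhere. Let $F$ be the direct image to $\RR^2$ of the constant sheaf on
\[
A=\{(\theta,y)\in S^1\times\RR^2\mid\langle y,e(\theta)\rangle\geq h(\theta)\}.
\]
By (S1) and (S2), the link of $\ssupp(F)$ lies in the embedded smooth Legendrian circle
\[
\theta\mapsto\big(h(\theta)e(\theta)+h'(\theta)e'(\theta),\ e(\theta)\big).
\]
Let $-\Lambda$ be the union of the zero section and the cone over this circle. We regard $F$ as a kernel with $Y$ a point and $\Sh_\Sigma(Y)=\Sp$.

Let $D$ be the closed disc with center $c$ and radius $r\geq0$. The fibers of $A\cap(S^1\times D)\to S^1$ are compact and convex. Proper base change gives
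\[
F_D\simeq\Gamma\big(\{\theta\mid h(\theta)-\langle c,e(\theta)\rangle\leq r\};\mathbb S\big).
\]
This is a finite spectrum when $r$ is a regular value of $h-\langle c,e\rangle$. By Sard's theorem and Theorem \ref{thin}, convolution with $F$ preserves compact objects.

However, $\{h\leq0\}$ contains infinitely many disjoint arcs, each open and closed in it. So the stalk $F_0$ has $\mathbb S^{\oplus k}$ as a retract for every $k$, and it is not compact.
\end{example}

\begin{example}\label{ex-two}
With the same notation, put $\Lambda'=\Lambda\cup T_0^*\RR^2$. The only common zero of $h$ and $h'$ is $\theta=0$. So $\Lambda'_\infty$ consists of two smooth Legendrian circles meeting at one point. It is Whitney stratified by that point and two open arcs. Consider the kernel
\[
K=\fib(F\to1_{\{0\}}\otimes F_0)\in\Sh_{-\Lambda'}(\RR^2).
\]
Its stalk at $0$ vanishes. For $c\neq0$, the function $h-\langle c,e\rangle$ vanishes to order at most one at $\theta=0$ and is analytic elsewhere. It thus has finitely many zeros, and $K_c\simeq F_c$ is finite. So all fibers of $K$ are compact.

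Let $D$ be a disc containing $0$ that is admissible for $\Lambda'$. It is also admissible for $\Lambda$, so $F_D$ is finite. Hence $K_D\simeq\fib(F_D\to F_0)$ is not finite. By Theorem \ref{thin}, convolution with $K$ does not preserve compact objects. In particular, $\Lambda'$ has no test set.
\end{example}

\section{Tame points of isotropics}\label{sec-geometry}

From now on, $\Lambda$ is a smoothly subanalytic isotropic. Its front is closed and has Lebesgue measure zero, so it is nowhere dense.

\subsection{Secants and Sard's theorem}

\begin{lem}\label{sard}
Let $N$ be a countable disjoint union of manifolds, let $f\colon N\to X$ be smooth, and let $C\subseteq X$ be a submanifold. For almost every $x\in C$, we have $T_xC\subseteq df_z(T_zN)$ for all $z\in f^{-1}(x)$.
\end{lem}

\begin{proof}
We may assume that $X=\RR^r\times\RR^{n-r}$ and $C=\RR^r\times0$. Write $f=(u,v)$ and define
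\[
g\colon N\times\operatorname{Hom}(\RR^{n-r},\RR^r)\to\RR^r,\qquad g(z,B)=u(z)+Bv(z).
\]
Suppose that $v(z)=0$ and that the inclusion fails at $z$. Then $a\,du_z+b\,dv_z=0$ for some covector $(a,b)$ with $a\neq0$. Choose $B$ with $aB=b$. Then $a\circ dg_{(z,B)}=0$, so $u(z)=g(z,B)$ is a critical value of $g$. The result follows from Sard's theorem.
\end{proof}

\begin{notation}
For a closed subset $A$ of a manifold $M$, let $W(A)\subseteq TM$ be the set of limiting secants. These are the pairs $(p,w)$ such that, in a chart,
\[
w=\lim_i\frac{q_i-p_i}{t_i}\qquad\text{with }p_i,q_i\in A,\quad p_i,q_i\to p,\quad t_i\to0^+.
\]
The definition is independent of the smooth chart.
\end{notation}

The following lemma is modeled on the treatment of normal cones of isotropic sets in \cite[\S8.3]{KS}. We give the proof because our $1$-form is only smooth in the charts where $A$ is subanalytic.

\begin{lem}\label{secants}
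Let $A\subseteq M$ be smoothly subanalytic, and let $\alpha$ be a smooth $1$-form that vanishes along every smooth curve in $A$. Then $W(A)$ is the image of a smooth map $(p,w)\colon N\to TM$, where $N$ is a countable disjoint union of manifolds, such that
\[
\alpha(w(z))=0\quad\text{and}\quad d\alpha\big(w(z),dp_z(\nu)\big)=0\qquad\text{for all }z\in N,\ \nu\in T_zN.
\]
\end{lem}

\begin{proof}
The assertion is local, so let $M$ be open in $\RR^k$ and let $A$ be subanalytic in $M$. Consider the open set of triples $(p,w,t)\in M\times\RR^k\times\RR$ such that $q=p+tw$ lies in $M$. Inside it, let $\widetilde A$ be the closure of $\{t>0,\ p\in A,\ q\in A\}$. This set is subanalytic, and $W(A)=\widetilde A\cap\{t=0\}$.

By Recollection \ref{suban}(2), $\widetilde A$ is the image of a manifold $M'$ under a proper analytic map. Discard the components of $M'$ on which $t$ vanishes identically. The image is still closed and contains $\widetilde A\cap\{t>0\}$, so it is unchanged. By Recollection \ref{suban}(3), we may assume that $t$ is locally a unit times a monomial on $M'$. Then $\{t=0\}\subseteq M'$ is the union of countably many coordinate hyperplanes $\{s=0\}$ of such charts. Let $N$ be their disjoint union. It maps onto $W(A)$.

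The smooth maps $p,q\colon M'\to M$ take values in $A$, so $p^*\alpha=q^*\alpha=0$. Write $\alpha=\sum_j\alpha_j\,dx_j$. Subtracting the two pullbacks gives $t\beta+b\,dt=0$ on $M'$, where
\[
b=\sum_j\alpha_j(q)w_j,\qquad\beta=\sum_j\Big(\frac{\alpha_j(q)-\alpha_j(p)}{t}\,dp_j+\alpha_j(q)\,dw_j\Big).
\]
The difference quotients extend smoothly across $t=0$.

Near a point of $\{s=0\}$ that lies on no other coordinate hyperplane, we have $t=es^\ell$ with $e$ a unit and $\ell\geq1$. Dividing our identity by $s^{\ell-1}$ gives
\[
s(e\beta+b\,de)+\ell eb\,ds=0.
\]
Thus $b$ vanishes on $\{s=0\}$, and $b=sb'$ with $b'$ smooth. Dividing once more by $s$ gives $e\beta+b\,de+\ell eb'\,ds=0$. Hence $\beta$ pulls back to zero on $\{s=0\}$. By continuity, $b$ and $\beta$ vanish on all of $N$.

Finally, on $N$ we have $b=\alpha(w)$ and
\[
\beta=\sum_{i,j}w_i\,\partial_i\alpha_j(p)\,dp_j+\sum_j\alpha_j(p)\,dw_j=d\big(\alpha(w)\big)+d\alpha(w,dp).
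\]
This gives both identities.
\end{proof}

\begin{prop}\label{generic-tame}
Let $C\subseteq X$ be a smooth submanifold.
\begin{enumerate}[(1)]
\item For almost every $x\in C$, we have $\Lambda\cap T_x^*X\subseteq T_C^*X$.
\item If $T_C^*X\subseteq\Lambda$, then almost every point of $C$ is tame.
\end{enumerate}
\end{prop}

\begin{proof}
The set $A=\Lambda\setminus0_X\cong\Lambda_\infty\times\RR_{>0}$ is smoothly subanalytic in $T^*X\setminus0_X$. Apply Lemma \ref{secants} to $A$ and the Liouville form $\alpha=\xi\,dx$. Let $x\in C$ satisfy the conclusion of Lemma \ref{sard} for $\pi\circ p\colon N\to X$.

For a vertical vector $w=(0,\dot\xi)$, we have $d\alpha(w,dp(\nu))=\langle\dot\xi,d(\pi\circ p)(\nu)\rangle$. The two lemmas therefore give
\begin{equation}\label{eq-vertical}
\big((x,\xi),(0,\dot\xi)\big)\in W(A)\quad\Longrightarrow\quad\dot\xi|_{T_xC}=0.
\end{equation}
Since $A$ is conic, $(0,\xi)$ is a limiting secant at each $(x,\xi)\in A$. This proves (1).

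For (2), choose coordinates $(u,v)$ centered at $x$ with $C=\{v=0\}$, and let $(a,b)$ be the dual coordinates. Suppose that $x$ is not tame. Then there are nonzero $y_i=(u_i,v_i)\to0$ with
\[
q_i=(u_i,v_i;a_i,b_i)\in\Lambda,\qquad(a_i,b_i)=\pm y_i/|y_i|.
\]
Pass to a subsequence along which $(a_i,b_i)$ converges. By (1), the limit is $(0,b)$ with $|b|=1$. In particular $b_i\neq0$ and $v_i\neq0$ for large $i$.

Because $T^*_CX\subseteq\Lambda$, the points $p_i=(u_i,0;0,b_i)$ lie in $A$. They have the same limit as the $q_i$. Along a further subsequence, $(q_i-p_i)/|q_i-p_i|$ converges to a limiting secant
\[
w=(0,\dot v;\dot a,0),\qquad|w|=1.
\]
Each $v_i$ is a multiple of $b_i$, so $\dot v$ is a multiple of $b$. Lemma \ref{secants} gives $\langle b,\dot v\rangle=\alpha(w)=0$, and hence $\dot v=0$. Now $w$ is vertical, and \eqref{eq-vertical} gives $\dot a=0$. This contradicts $|w|=1$.
\end{proof}

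\subsection{Sheaves supported in the front}

\begin{lem}\label{components}
For $F\in\Sh_\Lambda(X)$, the link $L=\ssupp(F)_\infty$ is smoothly subanalytic. It is the closure of a union of components of $\Lambda_\infty^\reg$.
\end{lem}

\begin{proof}
Suppose that, near $p\in L$, the set $L$ lies in a submanifold $S$ of dimension at most $n-1$. We claim that $\dim S=n-1$ and that $L=S$ near $p$.

The cone over $S$ has dimension $d\leq n$. It is locally cut out by $2n-d$ functions with independent differentials. By (S5), composing their Hamiltonian flows gives an immersed $(2n-d)$-ball in $\ssupp(F)$ through a lift of $p$. This ball lies in the cone over $S$. So $d=n$ and the ball is open in the cone, which proves the claim.

It follows that $L\cap\Lambda_\infty^\reg$ is open and closed in $\Lambda_\infty^\reg$. Now stratify $\Lambda_\infty$ in a chart, and let $O$ be a nonempty open subset of $L$ in that chart. Let $S$ have maximal dimension among the strata meeting $O$. Near a point of $O\cap S$ we have $L\subseteq S$. So $\dim S=n-1$, and $S\subseteq L$ because $S$ is a connected subset of $\Lambda^\reg_\infty$. Thus, in the chart, $L$ is the closure of a union of strata of dimension $n-1$. Both assertions follow.
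\end{proof}

\begin{prop}\label{small-support}
Let $F\in\Sh_\Lambda(X)$ be nonzero with nowhere dense support. There are an open set $U\subseteq X$ and a nonempty connected closed submanifold $C\subseteq U$ of positive codimension such that $\ssupp(F|_U)=T_C^*U$. Moreover, $C$ contains a tame point.
\end{prop}

\begin{proof}
Put $Z=\supp F$ and $L=\ssupp(F)_\infty$. Outside $\pi(L)$ the sheaf $F$ is locally constant with nowhere dense support, hence zero. So $Z=\pi(L)$.

By Lemma \ref{components}, we can cover $L$ by countably many charts and choose a Whitney stratification of $L$ in each. Let $r$ be the largest rank attained by $\pi$ on any of these strata. On a stratum, the rank is constant near any point where it equals $r$. So $Z$ contains an $r$-dimensional submanifold. Apply Lemma \ref{sard} to this submanifold and the disjoint union of all the strata. We obtain $x\in Z$ such that $\pi$ has rank $r$ at every point over $x$ of every stratum.

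In each chart, consider the points of $L$ at which $\pi$ has rank $r$ on their own stratum. They form an open subset of $L$, by condition (a) and the maximality of $r$. These open sets cover $L\cap\pi^{-1}(x)$. Since $\pi|_L$ is proper, they cover $L\cap\pi^{-1}(U)$ for some open neighborhood $U$ of $x$.

By the constant rank theorem, $Z\cap U$ is now covered by countably many compact sets, each lying in an $r$-dimensional submanifold contained in $Z$. By Baire's theorem, one of them contains a nonempty open subset of $Z\cap U$. After replacing $U$ by a smaller open set, $C=Z\cap U$ is therefore a nonempty closed submanifold of $U$. It has positive codimension because $Z$ is nowhere dense.

Write $F|_U=i_*G$, where $i$ is the inclusion of $C$. By Proposition \ref{generic-tame}(1) and the equality in (S2), there is a point of $C$ over which $\ssupp(G)$ has no nonzero covector. The same holds nearby, since $\ssupp(G)$ is closed and conic. Shrink $U$ around this point so that $C$ is connected and $G$ is locally constant. As $\supp G=C$, (S2) gives $\ssupp(F|_U)=T_C^*U$. In particular $T_C^*U\subseteq\Lambda$, and Proposition \ref{generic-tame}(2) provides a tame point.
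\end{proof}

\subsection{Smooth walls}

\begin{notation}
Let $X^\circ\subseteq X$ be the set of points having an open neighborhood $U$ with $\Lambda|_U\subseteq0_U\cup T_H^*U$ for some closed smooth hypersurface $H\subseteq U$, possibly empty.
\end{notation}

\begin{prop}\label{walls}
The set $X^\circ$ is open, dense and connected, and all its points are tame.
\end{prop}

\begin{proof}
The set is open and contains the complement of the front, so it is dense. In coordinates where $H$ is a hyperplane, spheres centered on $H$ are transverse to $H$. Hence the points of $X^\circ$ are tame.

Let $I\subseteq\Lambda_\infty^\reg$ be the open set where $\pi$ is an immersion, and let $B$ be the closed set $\pi(\Lambda_\infty\setminus I)$. The set $\Lambda_\infty\setminus\Lambda_\infty^\reg$ lies in countably many submanifolds of dimension at most $n-2$. The image of $\Lambda_\infty^\reg\setminus I$ is $\Hc^{n-1}$-null by the area formula. Thus $\Hc^{n-1}(B)=0$.

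Over a point outside $B$, the fiber of $\Lambda_\infty$ is compact and discrete, hence finite. By properness, the point has a neighborhood $U$ over which $\Lambda_\infty$ is a finite union of sheets, embedded by $\pi$ as closed hypersurfaces $H_1,\dots,H_k\subseteq U$. By isotropy, each sheet is conormal to its image.

Let $B_{ij}$ be the boundary of $H_i\cap H_j$ as a subset of $H_i$. It is closed and nowhere dense in $H_i$. If $y\in U$ lies in no $B_{ij}$, then all the $H_i$ through $y$ coincide near $y$, and so $y\in X^\circ$. Therefore $X\setminus X^\circ$ is covered by $B$ and countably many sets of the form $B_{ij}$. By Recollection \ref{dimension}, it has dimension at most $n-2$, and $X^\circ$ is connected.
\end{proof}

\section{Test sets for isotropic microsupport}

We now choose tame points one at a time. Fix a point $x_0$ outside the front.

\begin{obsv}\label{largest}
Let $T$ be a set of tame points, and put
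\[
\Lambda_T=\bigcup_{G\in\Nc_T}\ssupp(G).
\]
By Lemma \ref{ball}, $\Nc_T$ is closed under sums. For each point of $\Lambda_T$, choose a sheaf in $\Nc_T$ whose microsupport contains it. The sum $F$ of these sheaves lies in $\Nc_T$ and has $\ssupp(F)=\Lambda_T$. By Lemma \ref{components}, $(\Lambda_T)_\infty$ is the closure of a union of components of $\Lambda_\infty^\reg$.
\end{obsv}

\begin{lem}\label{step}
Let $T$ be a set of tame points with $x_0\in T$ and $\Nc_T\neq0$. Then there is a tame point $x$ such that $(\Lambda_{T\cup\{x\}})_\infty\subsetneq(\Lambda_T)_\infty$.
\end{lem}

\begin{proof}
Choose $F\in\Nc_T$ with $\ssupp(F)=\Lambda_T$. It is nonzero. Recall that the costalk of a locally constant sheaf on a manifold is a shift of its stalk.

\emph{Case 1: $\supp F$ is nowhere dense.} Take $U$, $C$ and a tame point $x\in C$ from Proposition \ref{small-support}. Every $G\in\Nc_T$ satisfies $\ssupp(G|_U)\subseteq T^*_CU$. By (S2) and (S3), $G|_U$ is the direct image of a locally constant sheaf on $C$. If also $\Gamma_x(G)=0$, then $G|_U=0$. So $(\Lambda_{T\cup\{x\}})_\infty$ is empty over $U$. On the other hand $(\Lambda_T)_\infty$ is not, since $C$ has positive codimension.

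\emph{Case 2: $\supp F$ has interior points.} Then $\supp F$ meets $X^\circ$. It does not contain $x_0\in X^\circ$, because $F$ is locally constant near $x_0$ and $\Gamma_{x_0}(F)=0$. By Proposition \ref{walls}, $\supp F$ has a boundary point $y\in X^\circ$.

The sheaf $F$ is not locally constant near $y$. So there are coordinates $(z,t)\colon U\cong\RR^{n-1}\times\RR$ centered at $y$ with
\[
\Lambda|_U\subseteq0_U\cup T^*_{\{t=0\}}U.
\]
By (S3), each $G\in\Sh_\Lambda(X)$ restricts on $U$ to the pullback of a sheaf on $\RR$ that is locally constant away from $0$. Such a sheaf is given by a diagram of stalks $G_-\leftarrow G_0\to G_+$.

Since $U\not\subseteq\supp F$, one of $F_\pm$ vanishes. Replacing $t$ by $-t$ if necessary, assume $F_-=0$. Then $G_-=0$ for every $G\in\Nc_T$. For such $G$, put $\mu(G)=\fib(G_0\to G_+)$. This is the stalk at $y$ of the sections of $G$ supported in $\{t\leq0\}$. Because $G_-=0$, we also have
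\[
\Gamma_y(G)\simeq\fib(G_0\to G_-\oplus G_+)[1-n]\simeq\mu(G)[1-n].
\]

Suppose first that $\mu(G)\neq0$ for some $G\in\Nc_T$. Then $(y,-dt)\in\Lambda_T$ by (S1). Take $x=y$. On $U$, every sheaf in $\Nc_{T\cup\{x\}}$ has the form $1_{\{t\geq0\}}\otimes E$. So $(y,-dt)\notin\Lambda_{T\cup\{x\}}$, again by (S1).

Suppose instead that $\mu$ vanishes on $\Nc_T$. Take any $x\in U$ with $t(x)>0$. A sheaf $G\in\Nc_{T\cup\{x\}}$ has $G_-=0$ and $G_0\simeq G_+=0$, so $G|_U=0$. But $(\Lambda_T)_\infty$ is nonempty over $U$, since $F|_U$ is not locally constant.

In both situations $x$ lies in $X^\circ$, so it is tame.
\end{proof}

\begin{thm}\label{main}
Let $\Lambda$ be a smoothly subanalytic isotropic. There is a set $T$ of at most $m(\Lambda)+1$ tame points such that the objects $P_x$, for $x\in T$, are compact generators of $\Sh_\Lambda(X)$. Every set of tame points containing $T$ is a test set.

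In particular, the three conditions of Theorem \ref{intro-main} are equivalent for all $Y$, $\Sigma$ and $K$. The kernels that satisfy them form a full subcategory equivalent to $\Fun^{\mathrm{ex}}(\Sh_\Lambda(X)^\omega,\Sh_\Sigma(Y)^\omega)$.
\end{thm}

\begin{proof}
Start with $T=\{x_0\}$. As long as $\Nc_T\neq0$, add the point given by Lemma \ref{step}. If $m(\Lambda)$ is infinite, continue transfinitely and take unions at limit stages.

The sets $(\Lambda_T)_\infty$ decrease. By Observation \ref{largest}, at each step there is a component of $\Lambda_\infty^\reg$ that is contained in $(\Lambda_T)_\infty$ before the step and never afterwards. This assigns distinct components to distinct steps. So the process stops with $\Nc_T=0$, and at most $m(\Lambda)$ points have been added.

If $T'\supseteq T$ consists of tame points, then $\Nc_{T'}=0$, and $P_x$ is compact for $x\in T'$ by Lemma \ref{ball}. Proposition \ref{test} shows that $T'$ is a test set. The last assertion follows from Recollection \ref{zhang} and the equivalence $\Sh_\Lambda(X)\simeq\operatorname{Ind}(\Sh_\Lambda(X)^\omega)$.
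\end{proof}

\begin{cor}\label{cor-hu}
Suppose that $X$ is real analytic and that $\Lambda$ is a subanalytic isotropic. Then every point is tame. Hence Recollection \ref{hu} holds for every smooth $Y$ and every closed conic $\Sigma$. Moreover, compactness of the fibers over the set $T$ of Theorem \ref{main} implies compactness of all fibers.
\end{cor}

\begin{proof}
Work in an analytic chart centered at $x$. If $x$ is not tame, then for one choice of sign the subanalytic set $\{y\neq0\mid(y,\pm y)\in\Lambda\}$ accumulates at $0$. The curve selection lemma gives an analytic curve $\gamma$ with $\gamma(0)=0$ that lies in this set for small positive times. Isotropy gives $\langle\gamma,\gamma'\rangle=0$. So $|\gamma|$ is constant, a contradiction.
\end{proof}

\begin{cor}
Suppose that $\Lambda_\infty\cap(-\Lambda)_\infty$ contains no nonempty submanifold of dimension $n-1$. Then convolution with $K$ preserves compact objects if and only if $K_x$ is compact for a dense set of points $x\in X$.
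\end{cor}

\begin{proof}
The complement of the front is open and dense and consists of tame points. It suffices to show that every dense subset $T$ of it is a test set. A sheaf in $\Nc_T$ is locally constant outside the front, and hence zero there. If it were nonzero, Proposition \ref{small-support} would give a conormal bundle $T_C^*U\subseteq\Lambda\cap(-\Lambda)$ with $C$ of positive codimension. Its link has dimension $n-1$, contrary to the hypothesis. Now apply Proposition \ref{test}.
\end{proof}

The last corollary extends \cite[Corollary 1.6]{Hu}, which settled a conjecture of Ganatra--Kuo--Li--Wu. Its proof uses the familiar principle that, in the absence of short Reeb chords, a small Reeb push-off does not change morphisms; compare \cite{Kuo}.

\begin{cor}\label{cor-perfect}
Suppose that $Y$ is connected and that $\Sigma$ is also a smoothly subanalytic isotropic. Let $T$ and $T'$ be test sets for $\Lambda$ and $-\Sigma$. Assume that $K_x$ has compact support for every $x\in T$, and that the stalks of $K$ at the points of $T\times T'$ are finite spectra. Then convolution with $K$ preserves compact objects.
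\end{cor}

\begin{proof}
Fix $x\in T$ and put $G=K_x$. We must show that $G$ is compact in $\Sh_\Sigma(Y)$.

Regard $G$ as a kernel from $Y$ to a point. Since $T'$ is a test set for $-\Sigma$, the right adjoint of $\Gamma_c(Y;-\otimes G)\colon\Sh(Y)\to\Sp$ preserves colimits. This right adjoint is therefore $E\mapsto G^\vee\otimes E$, where $G^\vee$ is the Verdier dual of $G$. The sheaf $G^\vee$ is supported in $\supp G$, and it lies in $\Sh_{-\Sigma}(Y)$ by Recollection \ref{zhang}.

Both adjoints preserve colimits, so we may tensor the adjunction with $\Sh(Y)$. The resulting left adjoint $\Sh(Y\times Y)\to\Sh(Y)$ sends the constant sheaf $1_\Delta$ on the diagonal to $G$. Thus
\[
\map(G,F)\simeq\map(1_\Delta,G^\vee\boxtimes F).
\]
For $F\in\Sh_\Sigma(Y)$, the sheaf $H=G^\vee\boxtimes F$ is supported in $S=\supp G\times Y$. It is microsupported in $-\Sigma\times\Sigma$ by (S4).

Choose a complete Riemannian metric on $Y$, and let $\rho$ be the squared distance on $Y\times Y$. It is proper on $S$, and smooth near $S\cap\{\rho<\varepsilon\}$ for small $\varepsilon$. We claim that, for small $\varepsilon$,
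\[
\pm d\rho\notin-\Sigma\times\Sigma\qquad\text{on }S\cap\{0<\rho<\varepsilon\}.
\]
Otherwise there are arbitrarily short trajectories of the geodesic flow on unit covectors with both ends in $\Sigma$ and one end over $\supp G$. A subsequence converges to a point. There the generator $w$ of the geodesic flow is a limiting secant of $\Sigma\setminus0_Y$. Since $\alpha(w)=1$, this contradicts Lemma \ref{secants}.

Put $D=S\cap\Delta$ and $D^+=S\cap\{\rho\leq\varepsilon/2\}$. These sets are compact. As in Lemma \ref{ball}, the claim implies that the composite
\[
\Gamma_D(H)\to\Gamma_c(\{\rho<\varepsilon/2\};H)\to\Gamma_{D^+}(H)
\]
is an equivalence. Its source is $\map(G,F)$, and its middle term preserves colimits in $F$. Hence $G$ is compact.
\end{proof}

\end{document}
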